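# FINITE-SAMPLE CONFIDENCE BANDS OF OPTIMAL WIDTH FOR HIGH QUANTILES

Claude

*Autonomous unpublished manuscript*

Confidence intervals for quantiles beyond the range of the data usually assume that the threshold has been chosen to make an unknown bias negligible. We replace this by a qualitative condition: the error of the Pareto or generalized Pareto approximation does not grow as the threshold rises. Under it we construct a band with a data-driven threshold that covers all high quantiles simultaneously in finite samples. Its width has the optimal order at individual distributions. The condition holds in all three domains of attraction under any second-order condition with negative parameter, and also for standard slowly converging tails. By contrast, regular variation alone does not allow consistent estimation of even the $1/n$ quantile.

**1. Introduction.** A quantile whose exceedance probability $p$ is below $1/n$ must be inferred by fitting a tail model to the $k$ largest of $n$ observations and extrapolating. Peng and Qi [17] constructed normal approximation, likelihood ratio and data tilting intervals for such a quantile. Like most intervals in extreme value theory, these are justified asymptotically, for a deterministic $k$ with $\sqrt kA(n/k)\to0$, where $A$ is an unknown second-order function. Data-driven choices of $k$ have mostly been designed for point estimation [3, 7, 9, 10, 14], and they do not make the bias negligible. See [2] for a recent review.

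This paper asks how short a valid interval can be when both the threshold and the bias have to be learned from the data. We assume that the model error does not grow, up to a constant factor, as one moves into the tail. Nothing is assumed about its size. We give a band with guaranteed coverage (Theorem 1), bound its width (Theorem 2), and prove a matching lower bound at individual distributions (Theorem 3).

For a heavy tail the optimal relative width is
$$\log^2\{k_*/(np)\}\big/\sqrt{k_*},$$
where $k_*$ balances model error and sampling error. The textbook width has only the first power of the logarithm. It becomes attainable if a decay rate for the model error is assumed, or if only pointwise asymptotic coverage is required. In the latter sense we obtain exact limiting coverage at the optimal sample fraction under the distributional assumption of [17] alone (Theorem 4).

The closest earlier results are the following.

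- Carpentier and Kim [5] construct asymptotically uniform adaptive intervals for the tail index. They need known bounds on the second-order constants and a separation condition.
- Sasaki and Wang [18] show that uniform coverage over a local nonparametric family forces an allowance for the worst-case bias. Their intervals for the index and for quantiles use a bias bound supplied by the user.
- Zhou [22] obtains pointwise asymptotic coverage for the index after selection. The second-order parameter must lie in a given range, and $\sqrt kA(n/k)$ must stay bounded on the grid of candidates.
- Müller and Wang [16] keep $k$ fixed, so the relative length does not tend to zero. Lam and Mottet [13] derive worst-case bounds from convexity of the density.

We know of no earlier band for quantiles beyond the sample that is both valid in finite samples and adaptive to the unknown bias.

Several ingredients have antecedents. Our condition is a relative of self-similarity [11] and of the polished tail condition [20]. Optimality at individual distributions follows Cai, Low and Xia [4], and the lower bound uses the two-point method as in [15]. Raising the threshold until a goodness-of-fit test accepts is established practice [1, 6].

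Section 2 describes the methods and states the theorems. Section 3 verifies the condition for standard distributions and computes the widths. The proofs are in the Appendix.

**2. Methodologies and main results.** Let $X_1,\dots,X_n$ be independent with distribution function $F$, which need not be continuous. Write $U=(1/(1-F))^{\leftarrow}$ and $x_p=U(1/p)$. We treat two cases together.

- *Pareto case:* $X_i>0$, $Y_i=\log X_i$, $Q(s)=\log U(e^s)$, $m=1$ and $\Xi=0$.
- *Generalized Pareto (GP) case:* $Y_i=X_i$, $Q(s)=U(e^s)$, $m=2$, and $\Xi\ge1$ is a fixed bound on the shape parameter.

The target is $y_p=Q(\log(1/p))$, that is, $\log x_p$ or $x_p$. On this scale the tail model is the set $\mathcal R$ of functions $R$ on $\mathbb R$ with $R'(u)=R'(0)e^{\xi u}$, $R'(0)>0$ and $|\xi|\le\Xi$.

Call a nondecreasing function $q$ *$\varepsilon$-close to $R$ on $I$* if
$$R(u-\varepsilon)\le q(u)\le R(u+\varepsilon)\qquad\text{for all }u\in I.$$
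Let $\omega(q,I)$ be the infimum of the $\varepsilon$ for which this holds with some $R\in\mathcal R$. Put $I_j=[j,j+3]$ and $\omega_j=\omega(Q,I_j)$. Thus the best model reproduces the tail probabilities between $e^{-j-3}$ and $e^{-j}$ up to a factor $e^{\pm\omega_j}$.

For $K\ge1$, $\beta\in[0,1]$ and an integer $j_0\ge2$, let $\mathcal F(K,\beta,j_0)$ be the class of all $F$ such that

$$\omega_l\le Ke^{-\beta(l-j)}\omega_j\qquad\text{for all integers }l\ge j\ge j_0.\tag{1}$$

The basic case is $\beta=0$. With $K=1$ it says that the fit does not get worse further out.

*Method* I: *A finite-sample band.* Put $k_s=ne^{-s}$ and $\sigma_s=k_s^{-1/2}$. Let $Q_n(s)=Y_{n,n-\lfloor k_s\rfloor}$, where $Y_{n,1}\le\dots\le Y_{n,n}$ are the order statistics. Let $S_n(s)$ be the same statistic for a standard exponential sample. Assume $J:=\lfloor\log n\rfloor-5\ge j_0+4$.

First choose the threshold:

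$$\hat\jmath=\min\{j\in\{j_0+4,\dots,J\}:\ \omega(Q_n,[j-5,j])\le4\sigma_j\},\tag{2}$$

with $\hat\jmath=J$ if the set is empty.

Next fit $\hat R\in\mathcal R$ above the threshold. Let $\hat d$ be the least $d$ such that $Q_n$ is $d$-close to $\hat R$ on $[\hat\jmath,\hat\jmath+5]$. We take any measurable $\hat R$ with $\hat d\le\omega(Q_n,[\hat\jmath,\hat\jmath+5])+\sigma_{\hat\jmath}$.

Two sets of critical values are needed, and neither depends on $F$. Let $\eta_j$ be the upper $\alpha/2$ quantile of
$$\sup_{j\le u\le j+5}|S_n(u)-S_n(j)-(u-j)|.$$
Let $\zeta_j$ be the upper $\alpha/\{2i(i+1)\}$ quantile of $|S_n(j)-j|$, where $i=J-j+1$. Set $\hat\varepsilon=\hat d+\eta_{\hat\jmath}$, $\Lambda=\Xi+4$, and
$$w(x)=(1+x)^{m-1}\sum_{0\le i\le x}e^{-\beta i},\qquad
B(t)=\int_{\hat\jmath}^{t+1}\hat R'(u)\{e^{5\Lambda K\hat\varepsilon w(u-\hat\jmath)}-1\}\,du.$$
For $t=\log(1/p)\ge\hat\jmath+2$, the band is

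$$\mathcal I(p)=[\hat R(t-\zeta_{\hat\jmath})-B(t),\ \hat R(t+\zeta_{\hat\jmath})+B(t)].\tag{3}$$

If $K\hat\varepsilon>1/4$ or $\zeta_{\hat\jmath}>1/2$, we set $\mathcal I(p)=\mathbb R$ instead.

THEOREM 1. *For every $F\in\mathcal F(K,\beta,j_0)$,*
$$P\{y_p\in\mathcal I(p)\text{ for all }p\le e^{-\hat\jmath-2}\}\ge1-\alpha.$$
*This remains true for any fit $\hat R$, and for any rule $\hat\jmath\in\{j_0,\dots,J\}$ such that $\{\hat\jmath=j\}$ is determined by the $n-\lfloor k_j\rfloor$ smallest order statistics.*

To describe the width, define
$$j_*=\min\{j\ge j_0:\omega_j\le\sigma_j\},\qquad k_*=k_{j_*},\qquad L_p=\log\frac{k_*}{np}.$$
With $D_j=Q(j+1)-Q(j)$, put

$$W(p)=\frac1{\sqrt{k_*}}\sum_{0\le i\le L_p}w(i)D_{j_*+i},\qquad
\mathcal P=\{p:\ np\le\sqrt{k_*},\ w(L_p)\le\sqrt{k_*}\}.\tag{4}$$

THEOREM 2. *For every $\alpha'>0$ there is $C=C(\alpha,\alpha',K,\Xi)$ with the following property. If $F\in\mathcal F(K,\beta,j_0)$ and $k_*\ge C$, then with probability at least $1-\alpha'$,*
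$$|\hat\jmath-j_*|\le C\qquad\text{and}\qquad|\mathcal I(p)|\le CW(p)\quad\text{for all }p\in\mathcal P.$$

No valid interval is of smaller order, even one designed for a single $p$ and a single $F$.

THEOREM 3. *There is $C_0=C_0(\Xi)$ such that, for all $K\ge1$, $\alpha'>0$ and $\nu\in[0,1/2)$, the following holds with positive constants $c,C$ depending only on $K,\alpha',\nu,\Xi$. Let $F\in\mathcal F(K,\beta,j_0)$, $k_*\ge C$ and $p\in\mathcal P$. In the GP case assume also that*
$$-\nu\le\log(D_{j_*+1}/D_{j_*})\le\Xi-1.$$
*If an interval $\mathcal I'$ for $y_p$ has coverage at least $1-\alpha$ throughout $\mathcal F(C_0K,\beta,j_0)$, then*
$$P_F\{\mathcal I'\supset[y_p-cW(p),\,y_p+cW(p)]\}\ge1-2\alpha-\alpha'.$$

Hence, for $\alpha<1/2$, the band (3) built with the constant $C_0K$ has optimal order at each such $F$.

REMARK 1. Suppose $1-F$ is regularly varying with index $-\gamma<0$, and use the Pareto case. Then $D_j\to1/\gamma$, so for $p\in\mathcal P$,

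$$W(p)\asymp L_p\min(L_p,1/\beta)\big/\sqrt{k_*}.\tag{5}$$

For $\beta=0$ the relative width tends to zero precisely when $L_p=o(k_*^{1/4})$, whereas [17] allows $\log\{k/(np)\}=o(k^{1/2})$. The choice of threshold costs no $\log\log n$ factor.

REMARK 2. Optimality concerns the order of the width, and Theorem 3 leaves a fixed factor $C_0$ between the two classes. Its GP version excludes the irregular shapes at or below $-1/2$. The constants in (3) are conservative, and the band is informative only for large $k_{\hat\jmath}$. The next method gives up uniformity in exchange for an exact limiting level.

*Method* II: *An asymptotically exact band.* Work in the Pareto case and assume, as in [17], that for some $\rho<0$ and $A(t)\to0$,

$$\lim_{t\to\infty}\frac{U(tx)/U(t)-x^{1/\gamma}}{A(t)}=x^{1/\gamma}\frac{x^\rho-1}{\rho},\qquad x>0.\tag{6}$$

Use (2) with $j_0=\lceil\log\log n\rceil$. Let $H(k)=k^{-1}\sum_{i\le k}(Y_{n,n-i+1}-Y_{n,n-k})$ be Hill's statistic, and put
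$$\hat k=2\lfloor k_{\hat\jmath}/2\rfloor,\quad \hat\rho=-\frac{\log k_{\hat\jmath}}{2\hat\jmath},\quad \hat\lambda=\frac1{1-2^{\hat\rho}},\quad \tilde H=\hat\lambda H(\hat k/2)+(1-\hat\lambda)H(\hat k).$$
This is a generalized jackknife [12], with $\rho$ read off the selected sample fraction as in [7]. With $z$ the upper $\alpha/2$ standard normal quantile, let $\mathcal I^{a}(p)$ have endpoints
$$Y_{n,n-\hat k}+\tilde H\Big\{1\pm z\sqrt{(1+\hat\lambda^2)/\hat k}\Big\}\log\frac{\hat k}{np}.$$

THEOREM 4. *Assume (6). Then $\sqrt{k_*}|A(n/k_*)|\asymp1$ and $\log(\hat k/k_*)=O_P(1)$. If $np_n=o(k_*)$, then both $P\{y_{p_n}\in\mathcal I^a(p_n)\}$ and $P\{y_p\in\mathcal I^a(p)\text{ for all }p\le p_n\}$ tend to $1-\alpha$.*

The width has order $L_p/\sqrt{k_*}$. No third-order condition, range for $\rho$ or lower bound on $p$ is needed.

The last theorem shows that some assumption beyond regular variation is indispensable.

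THEOREM 5. *Let $p_n\to0$. An estimator with $\hat x_n/x_{p_n}\to1$ in probability for every $F$ whose tail is regularly varying with negative index exists if and only if $np_n\to\infty$. Necessity holds even if $\gamma=1$ is known.*

**3. Examples and applications.**

3.1. *Distributions satisfying* (1). In the GP case, the second-order condition means that for some $a(t)>0$, $A(t)\to0$, $|\xi|<\Xi$ and $\rho<0$,

$$\lim_{t\to\infty}\frac1{A(t)}\Big\{\frac{U(tx)-U(t)}{a(t)}-\frac{x^\xi-1}{\xi}\Big\}=\int_1^xy^{\xi-1}\frac{y^\rho-1}{\rho}\,dy,\qquad x>0.\tag{7}$$

PROPOSITION 1. (a) *In the Pareto case, if $Q'$ is positive, nonincreasing and log-convex on $[j_0,\infty)$, then $F\in\mathcal F(1,0,j_0)$. In particular, all Burr and Fréchet distributions belong to $\mathcal F(1,0,2)$.*

(b) *Under (6) in the Pareto case, or (7) in the GP case, $\omega_j/|A(e^j)|$ has a finite positive limit. Hence $F\in\mathcal F(1,\beta,j_0)$ for each $\beta\in[0,1]$ with $\beta<|\rho|$ and all large $j_0$.*

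(c) *Let $Y_1$ be in the domain of attraction of an extreme value law with index in $[-\Xi,\Xi]$. Suppose that near its upper endpoint it has a continuous density given by a finite formula in algebraic operations, $\exp$ and $\log$. Then $F\in\mathcal F(1,0,j_0)$ for all large $j_0$.*

Part (a) gives a finite-sample guarantee for every distribution simulated in [17]. Part (c) includes the log-gamma, lognormal, gamma, Weibull and normal laws, which typically have $\rho=0$.

3.2. *Widths.* Take $\beta=0$ and $p\in\mathcal P$.

- Under (6) with $|A(t)|\asymp t^\rho$, we have $W(p)\asymp n^{\rho/(1-2\rho)}L_p^2$.
- For a log-gamma law other than Pareto, in the Pareto case, $k_*\asymp(\log n)^4$ and $W(p)\asymp(L_p/\log n)^2$.
- For the normal law in the GP case, $k_*\asymp(\log n)^4$ and $W(p)\asymp L_p^3(\log n)^{-5/2}$.

In the last two examples $|(\log Q')^{(m)}(s)|\asymp s^{-2}$, and Lemma 2 below gives $\omega_j\asymp j^{-2}$.

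Under a second-order condition, $\beta$ can also be chosen from the data.

COROLLARY 1. *Assume (6) in the Pareto case or (7) in the GP case. Use (3) with $K=1$, $j_0=\lceil\log\log n\rceil$ and $\beta=\min\{1,\log k_{\hat\jmath}/(4\hat\jmath)\}$. The simultaneous coverage has lower limit at least $1-\alpha$. If $np_n\le\sqrt{k_*}$ and $L=L_{p_n}=o(\sqrt{k_*})$, the width at $p_n$ is, in the respective cases,*
$$O_P\big(L/\sqrt{k_*}\big)\qquad\text{and}\qquad O_P\Big(\frac{a(n/k_*)}{\sqrt{k_*}}\int_0^Lue^{\xi u}\,du\Big).$$

These are the orders of the classical standard errors at the optimal sample fraction [8, Section 4.3].

## APPENDIX A: PROOFS

We write $Y_i=Q(S_i)$ with $S_i$ standard exponential, so that $Q_n=Q\circ S_n$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Xi$.

Three elementary facts are used throughout.

- We have $w(x+1)\le Cw(x)$.
- If $|q-R|\le\varepsilon R'$ on $I$ and $\Xi\varepsilon\le1/3$, then $q$ is $2\varepsilon$-close to $R$ on $I$.
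- The infimum $\omega_j$ is attained when $\omega_j\le1/4$. Indeed, the parameters of all $R$ to which $Q$ is $1/3$-close on $I_j$ lie in a compact set.

The first lemma propagates local model error to distant quantiles.

LEMMA 1. (i) *If $q$ is $\varepsilon$-close to $R$ on $[u,v]$ and $\varepsilon\le(v-u)/4$, then*
$$\Big|\log\frac{q(v)-q(u)}{R(v)-R(u)}\Big|\le\Big(\Xi+\frac4{v-u}\Big)\varepsilon.$$

(ii) *Let $\varepsilon\le1/4$. Suppose $Q$ is $\varepsilon$-close to $R$ on $I_j$, and $\omega_l\le\varepsilon_l:=\varepsilon e^{-\beta(l-j)}$ for all $l\ge j$. Then for $t\ge j+1$,*

$$|Q(t)-R(t)|\le\int_j^tR'(u)\{e^{5\Lambda\varepsilon w(u-j)}-1\}\,du.\tag{8}$$

*There is also a continuous, increasing, piecewise smooth $\tilde Q$ on $[j,\infty)$, equal to $Q$ at the integers, such that*

$$\Big|\log\frac{\tilde Q'(u)}{R'(u)}\Big|\le4\Lambda\varepsilon w(u-j),\qquad|Q(u)-\tilde Q(u)|\le C\varepsilon e^{-\beta(u-j)}\tilde Q'(u).\tag{9}$$

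*Moreover $\tilde Q'(u)\asymp D_l\asymp D_{l+1}$ for $u\in[l,l+1]$. If $\varepsilon\le c$, then $Q$ is $C\varepsilon$-close to $R$ on $[j,j+7]$.*

PROOF. (i) We have $R(y+x)-R(y-x)=2R'(y)\sinh(\xi x)/\xi$. The logarithmic derivative in $x$ is $\xi\coth(\xi x)\le\Xi+1/x$. For $y=(u+v)/2$, the increment of $q$ lies between the values of this expression at $x=(v-u)/2\pm\varepsilon$. The bound follows.

(ii) Let $Q$ be $\varepsilon_l$-close to $R_l$ on $I_l$, with $R_j=R$, and put $\varphi_l=\log R_l'$. By (i), on each of $[l+1,l+2]$ and $[l+2,l+3]$ the log-ratio of the increments of $R_{l+1}$ and $R_l$ is at most $2\Lambda\varepsilon_l$ in modulus.

The two log-ratios differ by the slope of the affine function $\varphi_{l+1}-\varphi_l$. This slope is therefore at most $4\Lambda\varepsilon_l$ in modulus, and it is zero if $m=1$. By the mean value theorem, $|\varphi_{l+1}-\varphi_l|\le2\Lambda\varepsilon_l$ somewhere in $[l+1,l+2]$. Thus
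$$|\varphi_{l+1}(u)-\varphi_l(u)|\le4\Lambda\varepsilon_l(1+u-j)^{m-1},\qquad u\ge l+1.$$
Summation gives

$$|\varphi_l(u)-\varphi_j(u)|+\Lambda\varepsilon_l\le4\Lambda\varepsilon w(u-j),\qquad u\ge l\ge j.\tag{10}$$

Split $[j,t]$ into unit intervals and a last interval with length in $[1,2)$. On the piece starting at $l$, apply (i) with $R_l$ and then (10). This shows that $Q(t)-Q(j)$ lies between the two integrals $\int_j^tR'(u)e^{\pm4\Lambda\varepsilon w(u-j)}du$.

The computation in (i), applied on $[j,j+1]$, bounds both $R(j+\varepsilon)-R(j)$ and $R(j)-R(j-\varepsilon)$ by $(e^{\Lambda\varepsilon}-1)\int_j^{j+1}R'$. The same bound therefore holds for $|Q(j)-R(j)|$. Since $w\ge1$ and $e^x-1$ is superadditive, (8) follows.

On $[l,l+1]$ let $\tilde Q$ be the affine transform of $R_l$ that agrees with $Q$ at both ends. There $|\log\tilde Q'-\varphi_l|\le\Lambda\varepsilon_l$ by (i), and both $Q$ and $\tilde Q$ are within $C\varepsilon_lR_l'$ of $R_l$. Together with (10) this gives (9), and (i) gives the comparability statements. Integrating (9) yields $|Q-R|\le C\varepsilon R'$ on $[j,j+7]$, which proves the last claim. $\square$

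The second lemma relates model error to curvature.

LEMMA 2. *There are $c_1,C_1>0$, depending only on $\Xi$, with the following property. Let $0<\kappa\le c_1$ and $V'=R'e^g$ on $I_l$, where $R\in\mathcal R$ and $g$ is the $m$-fold integral from $l$ of a function $g^{(m)}$ with $|g^{(m)}|\le\kappa$. Suppose that on $[l+2,l+3]$ this function has constant sign and modulus at least $e^{-3}\kappa$. If $q$ is nondecreasing and $|q-V|\le c_1\kappa V'$ on $I_l$, then $c_1\kappa\le\omega(q,I_l)\le C_1\kappa$.*

PROOF. We have $|g|\le5\kappa$. Taking $R(l)=V(l)$ gives $|q-R|\le C\kappa R'$, and the upper bound follows.

Put $f_q(u)=\log\{q(u+1/3)-q(u)\}$. Let $\pi$ be the probability law on $[0,1/3]$ with density proportional to $R'$. Then
$$f_q(u)=f_R(u)+\int g(u+v)\,\pi(dv)+O(\kappa^2+c_1\kappa).$$
Let $\Delta^m$ denote the $m$th difference with step $1/3$ at $u=l+2$. It annihilates $f_{\bar R}$ for every $\bar R\in\mathcal R$. Applied to the integral, it has modulus at least $3^{-m}e^{-3}\kappa$. So $|\Delta^mf_q|\ge\kappa/200$ if $c_1$ is small.

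If $q$ is $\varepsilon$-close to some $\bar R$ with $\varepsilon\le1/12$, Lemma 1(i) gives $|\Delta^mf_q|\le4(\Xi+12)\varepsilon$. The lower bound follows after decreasing $c_1$. $\square$

LEMMA 3. (i) *With $S_n(0)=0$, the process $S_n$ has independent increments. For $0\le v<s\le\log n$ and $z>0$,*

$$P\Big\{\sup_{v\le u\le s}|S_n(u)-S_n(v)-(u-v)|>z\sigma_s+2\sigma_s^2\Big\}\le2/z^2.\tag{11}$$

(ii) *Suppose $|S_n(u)-u-a|\le\eta$ on $[v,s]$, where $|a|+\eta\le1$. If $Q_n$ is $d$-close to $R$ on $[v,s]$, then $Q$ is $(d+\eta)$-close to $R(\cdot-a)$ on $[v+1,s-1]$. If $Q$ is $d$-close to $R$ on $[v-1,s+1]$, then $Q_n$ is $(d+\eta)$-close to $R(\cdot+a)$ on $[v,s]$.*

PROOF. (i) By Rényi's representation, $S_n(u)=\sum_{\lfloor k_u\rfloor<i\le n}E_i/i$ with independent standard exponential $E_i$. For $x\ge1$, the quantity $\sum_{i\le x}1/i-\log x$ is within $1/x$ of Euler's constant. So the mean of the expression inside the modulus in (11) is at most $2\sigma_s^2$ in modulus. Its variance is at most $2\sigma_s^2$. Apply Kolmogorov's inequality.

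(ii) For $y\in[v+1,s-1]$ we have $S_n(y-a-\eta)\le y\le S_n(y-a+\eta)$. For $u\in[v,s]$ we have $u+a-\eta\le S_n(u)\le u+a+\eta$. Apply the nondecreasing function $Q$ to each chain. $\square$

PROOF OF THEOREM 1. The event $\{\hat\jmath=j\}$ is independent of the increments of $S_n$ after $j$. Hence, with probability at least $1-\alpha/2$,
$$|S_n(u)-u-a|\le\eta_{\hat\jmath}\quad\text{on }[\hat\jmath,\hat\jmath+5],\qquad\text{where }a=S_n(\hat\jmath)-\hat\jmath.$$
By a union bound over $j$, we have $|a|\le\zeta_{\hat\jmath}$ with probability at least $1-\alpha/2$.

Suppose both events occur and the band is not $\mathbb R$. By Lemma 3(ii), $Q$ is $\hat\varepsilon$-close to $\hat R(\cdot-a)$ on $I_{\hat\jmath+1}$. In particular $\omega_{\hat\jmath+1}\le\hat\varepsilon$. By (1), Lemma 1(ii) applies with $j=\hat\jmath+1$ and $\varepsilon=K\hat\varepsilon$.

Change the variable in (8) to $u-a$. Since $|a|\le1$ and $w$ is nondecreasing, we get $|Q(t)-\hat R(t-a)|\le B(t)$ for all $t\ge\hat\jmath+2$. Thus $Q(t)$ lies in (3). $\square$

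PROOF OF THEOREM 2. Here constants may depend on $\alpha,\alpha',K,\Xi$. Write $\sigma=\sigma_{j_*}$. We choose a large integer $r$ and then take $k_*$ large.

*The rule does not stop early.* We may assume $j_*-r\ge j_0+4$. By (11) there is $z=z(\alpha')$ such that $\sup_{u\le j_*-r}|S_n(u)-u|\le z\sigma_{j_*-r}$ with probability at least $1-\alpha'/3$. If the test in (2) then accepted at some $j\le j_*-r$, Lemma 3(ii) and (1) would give
$$\sigma_{j_*-1}<\omega_{j_*-1}\le K\omega_{j-4}\le K(4+z)\sigma_{j_*-r}.$$
This is false for large $r$.

*The rule does not stop late.* We have $\omega_l\le K\sigma$ for $l\ge j_*$. By Lemma 1(ii) there is a constant $r_0\ge6$ such that, for $j\ge j_*+r_0$, the function $Q$ is $\sigma_j$-close to a member of $\mathcal R$ on $[j-6,j+1]$. For $j=j_*+r_0+5i$ with $0\le i<N$, consider the events
$$\sup_{j-5\le u\le j}|S_n(u)-S_n(j-5)-(u-j+5)|\le3\sigma_j.$$
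They are independent, and each has probability at least $1/2$ by (11). Take $2^{-N}\le\alpha'/3$ and $r\ge r_0+5N$. With probability at least $1-\alpha'/3$ we also have

$$\sup_{u\le j_*+r+5}|S_n(u)-u|\le C\sigma.\tag{12}$$

If (12) and one of the $N$ events hold, the corresponding test accepts by Lemma 3(ii). Altogether, with probability at least $1-\alpha'$, (12) holds, $|\hat\jmath-j_*|\le r$, and the test accepts at $\hat\jmath$. We work on this event.

*The width.* Lemma 3(ii) gives $\omega_{\hat\jmath-4}\le C\sigma$. By (1), $\omega_l\le C\sigma e^{-\beta(l-\hat\jmath)}$ for $l\ge\hat\jmath-4$. So $Q$ is $C\sigma$-close to a member of $\mathcal R$ on $[\hat\jmath-1,\hat\jmath+6]$, and (12) gives $\hat d\le C\sigma$. By (11), $\eta_{\hat\jmath}\le C\sigma$ and $\zeta_{\hat\jmath}\le C\sigma\log k_*$. Thus the band is finite and $\hat\varepsilon\le C\sigma$.

By (12) again, $Q$ is $C\sigma$-close to $\hat R$ on $I_{\hat\jmath+1}$. For $p\in\mathcal P$ we have $t=j_*+L_p$ and $\sigma w(t+1-\hat\jmath)\le C$. Hence Lemma 1(ii) yields $\hat R'(u)\asymp D_{\lfloor u\rfloor}$ on $[\hat\jmath,t+1]$, and
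$$B(t)\le C\sigma\int_{\hat\jmath}^{t+1}\hat R'(u)w(u-\hat\jmath)\,du\le CW(p).$$
Finally, $L_p\ge\frac12\log k_*$, so $\hat R(t+\zeta_{\hat\jmath})-\hat R(t-\zeta_{\hat\jmath})\le C\sigma L_pD_{\lfloor t\rfloor}$. For $m=2$ this is bounded by a multiple of the last term of $W(p)$. For $m=1$, $\hat R'$ is constant, so all the $D_l$ in (4) are comparable and the bound is again at most $CW(p)$. $\square$

PROOF OF THEOREM 3. We construct two laws in the larger class that are hard to distinguish from $F$ and whose quantiles lie on either side of $y_p$. Since $F$ may be irregular, within the range of the data we perturb it by reparametrizing its probability scale.

Write $k=k_*$, $\sigma=k^{-1/2}$, $L=L_p$ and $t=j_*+L$. We choose first a large $M=M(\Xi)$, then a small $\theta\in(0,1)$, and then take $k$ large. All $o(1)$ terms are uniform as $k\to\infty$ for fixed $K,\theta,\nu,\Xi$.

*Step 1: the location of the perturbation.* Let $b$ be the first $j\ge j_0$ with $\omega_j\le\theta\sigma_j$. By (1), $j_*\le b\le j_*+1+2\log(K/\theta)$. Put
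$$\varepsilon=K\min\Big\{\theta\sigma_b,\ \min_{j_0\le j<b}\omega_je^{-\beta(b-j)}\Big\},\qquad\delta=M\varepsilon,\qquad a=b+2,$$
where an empty minimum is infinite. Using (1), and $\omega_{b-1}>\theta\sigma_{b-1}$ when $b>j_0$, we get

$$e^{-3/2}\theta\sigma_b\le\varepsilon\le K\theta\sigma_b,\qquad\omega_l\le\varepsilon e^{-\beta(l-b)}\quad(l\ge b).\tag{13}$$

Take $R$ and $\tilde Q$ from Lemma 1(ii) with $j=b$, and let $\xi$ be the shape of $R$. Put $\nu'=(\nu+1/2)/2$. In the GP case, Lemma 1(i) on the windows $I_{j_*},\dots,I_b$ gives $\xi=\log(D_{j_*+1}/D_{j_*})+o(1)$. Hence $-\nu'\le\xi\le\Xi-1/2$. In the Pareto case $\xi=0$.

*Step 2: the alternatives.* Let
$$\psi(x)=\exp\{-\beta x-(1-\beta)(x-3L)_+\}\quad(x\ge0),\qquad\psi(x)=0\quad(x<0),$$
and let $h$ be the $m$-fold integral of $\psi$ from $0$. Then $h\le Cw$ on $[0,\infty)$ and $h\ge cw$ on $[1,3L]$. For either sign define $V$ on $[b,\infty)$ by
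$$V(a)=Q(a),\qquad V'(u)=R'(u)e^{\pm\delta h(u-a)}.$$
In the GP case $\delta\sup h'\le C\delta w(L)/L=o(1)$, so $|(\log V')'|\le\Xi$ everywhere.

Set $x_1=\log k+\log\log k$, so that $x_1+5\le3L$. Put $r(x)=\delta(1+x)^3e^{\nu'x}$. Since $\nu'<1/2$, we have $r(x_1)=o(1)$.

Let $u=a+x$ with $0\le x\le x_1+1$. Both $\log(V'/R')$ and $\log(\tilde Q'/R')$ are $O(\delta(1+x)^2)$ at $u$. Integration gives $|V(u)-\tilde Q(u)|\le Cr(x)R'(u)$. Therefore $\tau=\tilde Q^{-1}\circ V$ is well defined and increasing on $[a,a+x_1]$, with $\tau(a)=a$ and

$$|\tau(u)-u|+|\tau'(u)-1|\le Cr(u-a).\tag{14}$$

Define the nondecreasing, left-continuous function
$$Q_\pm(u)=\begin{cases}Q(u),&u\le a,\\ Q(\tau(u)),&a<u\le a+x_1,\\ \max\{V(u),Q_\pm(a+x_1)\},&u>a+x_1,\end{cases}$$
and let $F_\pm$ be the corresponding law. We claim that

$$|Q_\pm(u)-V(u)|\le C\varepsilon e^{-\beta(u-b)}V'(u)\,1\{u\le a+x_1+1\},\qquad u\ge b.\tag{15}$$

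On $[b,a]$ this follows from the closeness of $Q$ to $R$. On $[a,a+x_1]$ we have $Q_\pm-V=(Q-\tilde Q)\circ\tau$, and (9) and (14) apply. Beyond $a+x_1$ the difference is nonnegative and nonincreasing, and it vanishes within one unit because $\varepsilon=o(1)$.

*Step 3: membership in the class.* Write $\omega_l^\pm=\omega(Q_\pm,I_l)$. For $l<b$ we have $\omega^\pm_l=\omega_l$.

For $l\ge b$ put $\kappa_l=\delta\psi((l-a)_+)$. Apply Lemma 2, taking as model the one whose log-derivative is the Taylor polynomial of degree $m-1$ of $\log V'$ at $l$. The conditions on $g^{(m)}$ hold because $\log\psi$ is nonincreasing and 1-Lipschitz on $[0,\infty)$. The condition on $q=Q_\pm$ follows from (15) if $M$ is large. Thus $c_1\kappa_l\le\omega_l^\pm\le C_1\kappa_l$.

For $l\ge j\ge b$ we have $\kappa_l\le e^2e^{-\beta(l-j)}\kappa_j$. For $j_0\le j<b\le l$, the definition of $\varepsilon$ gives
$$\omega_l^\pm\le C_1e^2M\varepsilon e^{-\beta(l-b)}\le C_1e^2MKe^{-\beta(l-j)}\omega_j.$$
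So $F_\pm\in\mathcal F(C_0K,\beta,j_0)$ with $C_0=C_1e^2\max(M,1/c_1)$.

*Step 4: separation of the quantiles.* For $u\in[a+1,t]$ and large $M$, (9) gives $\pm\log(V'/\tilde Q')(u)\ge\delta h(u-a)/2$. Hence
$$\pm\int_{a+1}^t(V'-\tilde Q')\ge\frac T4,\qquad T:=\int_{a+1}^t\min\{\delta h(u-a),1\}\max\{V'(u),\tilde Q'(u)\}\,du.$$
The first and last unit intervals show that $T\ge c\delta\{\tilde Q'(a+1)+V'(t)+\tilde Q'(t)\}$.

On $[a,a+1]$ we have $\pm(V'-\tilde Q')\ge-C\varepsilon\tilde Q'$. By (9) and (15), the errors $|Q-\tilde Q|$ and $|Q_\pm-V|$ at $t$ are at most $C\varepsilon\{V'(t)+\tilde Q'(t)\}$. These losses total at most $CT/M\le T/8$. Therefore

$$\pm\{Q_\pm(t)-Q(t)\}\ge T/8\ge c'W(p),\tag{16}$$

with $c'=c'(K,\theta,\Xi)$. The last inequality uses (13), $\sigma w(L)\le1$, $h\ge cw$, the bound on $a-j_*$, and $D_l\asymp D_{l+1}$ for $l\ge j_*$.

*Step 5: closeness of the sample laws.* Extend $\tau$ continuously to $[0,\infty)$ with slope one outside $[a,a+x_1]$. The samples $(Q_\pm(S_i))$ and $(Q(\tau(S_i)))$ coincide except with probability at most $ne^{-a-x_1}\le1/\log k$.

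At the point $\tau(u)$, the ratio of the density of $\tau(S_1)$ to that of $S_1$ is $e^{\tau(u)-u}/\tau'(u)$. By (13) and (14), the squared Hellinger distance between these two laws is at most
$$Ce^{-a}\int_0^\infty r(x)^2e^{-x}\,dx\le C_\nu e^{-b}\delta^2\le C_\nu(MK\theta)^2/n.$$
The integral is finite because $2\nu'<1$. Squared Hellinger distance is subadditive over products, and applying $Q$ cannot increase it. For small $\theta$ and large $k$, the sample laws under $F$ and $F_\pm$ are thus within $\alpha'/2$ in total variation.

Under $F$, the interval $\mathcal I'$ therefore contains each of $Q_+(t)$ and $Q_-(t)$ with probability at least $1-\alpha-\alpha'/2$. Now apply (16). $\square$

PROOF OF PROPOSITION 1. (a) Put $q_j(u)=\{Q(j+u)-Q(j)\}/\{Q(j+3)-Q(j)\}$ on $[0,3]$. Then $\omega_j$ is the error of the best uniform affine approximation to the convex function $q_j^{-1}$. This is half its largest distance from its chord, so $\omega_j=\frac12\max_u\{3q_j(u)-u\}$. Log-convexity makes $q_{j+1}'/q_j'$ nondecreasing, which implies $q_{j+1}\le q_j$. Hence $\omega_{j+1}\le\omega_j$.

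For $1-F(x)=(1+x^c)^{-d}$ we have $Q'(s)=\{cd(1-e^{-s/d})\}^{-1}$. For $F(x)=\exp(-x^{-\gamma})$ we have $Q'(s)=\gamma^{-1}\int_0^1(1-e^{-s})^{-v}dv$. Both functions are decreasing and log-convex.

(b) In (6) and (7), the convergence is locally uniform and $|A|$ is regularly varying with index $\rho$ [8, Section 2.3]. Write $A_j=A(e^j)$. After an affine normalization, which leaves $\omega_j$ unchanged,
$$Q(j+u)=R_0(u)+A_j\{\Psi(u)+o(1)\}\quad\text{uniformly on }[0,3],$$
with a fixed $R_0\in\mathcal R$. Here $\Psi'/R_0'$ equals $\gamma e^{\rho u}$ under (6) and $(e^{\rho u}-1)/\rho$ under (7).

Thus $\omega_j=O(|A_j|)$. By Lemma 1(i), the best model has parameters within $O(|A_j|)$ of those of $R_0$. Such models have the form $R_0+A_jv+O(A_j^2)$ with $v$ bounded in the finite-dimensional space
$$\mathcal T=\{v:\ v'/R_0'\text{ is a polynomial of degree less than }m\}.$$
Every $v\in\mathcal T$ occurs, since $|\xi|<\Xi$ in the GP case. Consequently
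$$\omega_j/|A_j|\to\min_{v\in\mathcal T}\sup_{[0,3]}|\Psi-v|/R_0'.$$
The limit is positive because $\Psi\notin\mathcal T$. In particular $\omega_{j+1}/\omega_j\to e^\rho$, which gives (1).

(c) There is an o-minimal expansion of the real exponential field in which antiderivatives of continuous definable functions on intervals are definable [19]. In it, $Q(s)$ and hence $\omega(Q,[s,s+3])$ are definable for large $s$. A definable function of one variable is eventually monotone [21, Chapter 3]. The domain of attraction condition gives $\omega(Q,[s,s+3])\to0$, so this function is eventually nonincreasing. $\square$

PROOF OF THEOREM 4 AND COROLLARY 1. By Proposition 1(b), $\omega_{j+1}/\omega_j\to e^\rho$. With $j_0=\lceil\log\log n\rceil$, it follows that $j_*>j_0$ for large $n$, and that $\omega_{j_*}\asymp\sigma_{j_*}\to0$. Together with Theorem 2 this gives

$$\sqrt{k_*}|A(n/k_*)|\asymp1,\qquad\frac{\log k_*}{2j_*}\to|\rho|,\qquad\hat\jmath-j_*=O_P(1).\tag{17}$$

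For the corollary, the selected $\beta$ lies between $\beta_0=\min(1,|\rho|/4)$ and $\beta_1=\min(1,3|\rho|/4)$ with probability tending to one. The band shrinks as $\beta$ increases. Apply Theorem 1 with $\beta_1$ and Theorem 2 with $\beta_0$. For $\beta_0$ we have $w(x)\asymp(1+x)^{m-1}$. Also $D_{l+1}/D_l=e^\xi\{1+O(|A_l|)\}$ with $\sum|A_l|<\infty$, where $\xi=0$ in the Pareto case. So $D_{j_*+i}\asymp D_{j_*}e^{\xi i}$, and (4) has the stated orders.

For Theorem 4, fix an integer $d$ and put $k=2\lfloor k_{j_*+d}/2\rfloor$. Then $\sqrt kA(n/k)=O(1)$. Summing (6) over unit steps gives $\sup_{x\ge0}|Q(s+x)-Q(s)-x/\gamma|=O(|A(e^s)|)$. With (11), this yields
$$\sup_{p\le p_n}\Big|y_p-Y_{n,n-k}-\gamma^{-1}\log\frac k{np}\Big|=O_P(k^{-1/2}).$$
Let $\bar E_k=k^{-1}\sum_{i\le k}E_i$. Hill's statistic has the expansion
$$H(k)=\gamma^{-1}\bar E_k+\frac{A(n/k)}{1-\rho}\{1+o_P(1)\};$$
see the proof of Theorem 3.2.5 in [8].

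On $\{\hat\jmath=j_*+d\}$, the value of $\hat\lambda$ is deterministic and tends to $\lambda=1/(1-2^\rho)$. Since $\lambda2^\rho+1-\lambda=0$, the bias terms in $\tilde H$ cancel up to $o_P(k^{-1/2})$. Also $\log\{k/(np_n)\}\to\infty$. On this event, each of the two coverage events therefore has the form $|Z_n|\le z+o_P(1)$, where
$$Z_n=\sqrt{\frac k{1+\lambda^2}}\,\{\lambda\bar E_{k/2}+(1-\lambda)\bar E_k-1\}\xrightarrow{d}N(0,1).$$
The variable $Z_n$ depends only on $E_1,\dots,E_k$, so it is independent of $\{\hat\jmath=j_*+d\}$. Hence
$$P(\text{coverage},\ \hat\jmath=j_*+d)=(1-\alpha)P(\hat\jmath=j_*+d)+o(1).$$
Sum over $d$, using the tightness in (17). $\square$

PROOF OF THEOREM 5. Use the Pareto scale and put $t_n=\log(1/p_n)$. If $np_n\to\infty$, then $S_n(t_n)-t_n\to0$ in probability by (11). Regular variation then makes the empirical quantile consistent.

Otherwise $np_n\le B$ along a subsequence, for some $B\ge1$. Suppose that $T_n-Q(t_n)\to0$ in probability whenever $\gamma=1$. Start with $Q^{(0)}(u)=u$ and $v_0=0$. Assume that $Q^{(r-1)}$ has been constructed and has slope one beyond $v_{r-1}$. For $n$ in the subsequence with $a:=\log(n/B)-r\ge v_{r-1}$, put
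$$\tau_n(u)=u+\min\{1,(u-a)_+/r\}.$$
Then $Q^{(r-1)}(\tau_n(t_n))=Q^{(r-1)}(t_n)+1$.

The likelihood ratio of $\tau_n(S_1)$ to $S_1$ equals one below $a$ and is at most $e$ elsewhere. The likelihood ratio of the samples therefore has second moment at most
$$(1+e^{2-a})^n\le\exp(Be^{r+2}),$$
which does not depend on $n$. The event $\{|T_n-Q^{(r-1)}(t_n)|>1/2\}$ has probability tending to zero under $Q^{(r-1)}$. By the Cauchy–Schwarz inequality, the same holds under $Q^{(r-1)}\circ\tau_n$.

Choose $n_r$, larger than all earlier choices, so that the latter probability is at most $1/4$. Set $Q^{(r)}=Q^{(r-1)}\circ\tau_{n_r}$ and $v_r=\max\{t_{n_r},\log(4n_r)\}$.

The limit $Q$ agrees with $Q^{(r)}$ on $[0,v_r]$. Its slope tends to one, so it defines a regularly varying tail with $\gamma=1$. At sample size $n_r$, the sample laws under $Q$ and $Q^{(r)}$ differ by at most $n_re^{-v_r}\le1/4$ in total variation. Thus $P\{|T_{n_r}-Q(t_{n_r})|\ge1/2\}\ge1/2$ for every $r$, a contradiction. $\square$
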